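# The exact revenue guarantee of anonymous pricing for value, utility and hybrid maximizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Skoulakis studied anonymous pricing for a mixture of value maximizers, utility maximizers and hybrids. They placed the worst-case ratio of optimal revenue to anonymous-pricing revenue between 2.62 and $e$, and asked for its value. We determine it. The ratio is $C_1\approx2.4762$ for value maximizers, $C_2\approx2.6202$ for mixtures of value and utility maximizers, and $C_3\approx2.7184$ in the full model. We also characterize the sets of bidder types for which each constant is the answer.

## 1. Model and results

### Model

We use the model of [JS]. One item is sold to finitely many bidders. Their values are independent and nonnegative, with densities and finite means. Bidder $i$ has a *type* $(\theta_i,\gamma_i)\in[0,1]\times[1,\infty)$, which is part of the instance. Let $A_i$ be her expected acquired value and $\Pi_i$ her expected payment. She maximizes $A_i-\theta_i\Pi_i$ subject to the return-on-spend (ROS) constraint $A_i\ge\gamma_i\Pi_i$.

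- A *value maximizer* has $\theta=0$.
- A *utility maximizer* has type $(1,1)$.
- Every other type is a *hybrid*. For hybrids put $\kappa=\gamma/\theta>1$.

We write a value as $v_i(q)$, where the quantile $q$ is uniform on $(0,1]$ and $v_i$ is nonincreasing and left-continuous. As in [JS], bidders with $\theta_i>0$ are *regular*, meaning that $qv_i(q)$ is concave. Value maximizers need not be regular.

OPT is the supremum of expected revenue over all mechanisms with nonnegative payments and a free opt-out action, and over all their Bayes–Nash equilibria, possibly mixed. AP is the best revenue from a single posted price. For a nonempty set $\mathcal T$ of types, $\rho(\mathcal T)$ is the supremum of OPT/AP over markets with types in $\mathcal T$.

Let $\mathrm{Li}_2(z)=\sum_{j\ge1}z^j/j^2$. For $s\in\{1,2\}$ and $p>1$ define
$$V_s(p)=-p\ln(1-p^{-s}),\qquad Q_s(p)=\int_p^\infty\frac{-V_s'(t)}t\,dt=-\ln(1-p^{-s})-\tfrac1s\mathrm{Li}_2(p^{-s}).$$
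These functions are strictly decreasing. Let $c\approx1.1316$ solve $Q_2(c)=1$. We have $c<4/3$, since $Q_2(4/3)<\ln(16/7)<1$. Put
$$C_s=2+\int_1^\infty\bigl(1-e^{-Q_s(t)}\bigr)dt\quad(s=1,2),\qquad C_3=1+V_2(c).$$

### Previous results

For utility maximizers, Alaei, Hartline, Niazadeh, Pountourakis and Yuan [AHNPY] proved that $C_3$ is the worst ratio of the *ex ante relaxation* to AP. The worst ratio of OPT to AP is $C_2$, with the lower bound in [JLTX] and the upper bound in [JLQTX]. Jin and Li [JL] obtain a ratio of about 2.47 for utility maximizers in the large-market limit.

For value maximizers, Deng, Mirrokni and Zhang [DMZ] placed the guarantee $1/\rho$ between about 0.316 and 0.479. The main theorem of [JS, Theorem 5.1] states that $C_2\le\rho\le e$ in the full model, and closing this gap is their first open question. To our knowledge, no better upper bound was known even for value maximizers alone.

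### New results

**Theorem.** *Let $\mathcal T$ be a nonempty set of types.*

- **(a)** *If $\mathcal T$ contains only value maximizers, then $\rho(\mathcal T)=C_1$.*
- **(b)** *If $\mathcal T$ contains the utility maximizer and no hybrid, then $\rho(\mathcal T)=C_2$.*
- **(c)** *If $\mathcal T$ contains a hybrid and $\kappa$ is bounded over its hybrids, then $C_2<\rho(\mathcal T)<C_3$.*
- **(d)** *If $\kappa$ is unbounded over the hybrids in $\mathcal T$, then $\rho(\mathcal T)=C_3$.*

Part (d) answers the question of [JS]. Parts (a) and (b) raise the guarantee from about 0.368 to the optimal values 0.404 and 0.382. Part (b) is a short reduction to [JLQTX]. We do not find the exact value in case (c). In each of our lower-bound markets all bidders share one type, so privacy of types plays no role.

The theorem also corrects two assertions of [JS, Theorem 5.1].

**Value maximizers alone cannot witness $C_2$.** We have $C_1<C_2$, because
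$$Q_2(p)-Q_1(p)=\sum_{j\ge2}(-1)^j\,\frac{j-1}{j^2}\,p^{-j}>0.$$
The construction in [JS, Corollary 5.2] uses virtual values as values. In the extremal instance these can be negative, which the model excludes.

**The constant $e$ must be replaced by $C_3$.** It comes from the numerical evaluation $C_3\approx e$ in [AHNPY], but $C_3$ is slightly larger. To check this, take $p_0=0.781^{-1/2}$. From $-\ln0.219\approx1.5186835$ and $\mathrm{Li}_2(0.781)\approx1.0372208$ we get $V_2(p_0)>1.71846$ and $1<Q_2(p_0)<1.000075$. Since $V_2'=pQ_2'$ and $p_0<c<4/3$,
$$C_3\ge1+V_2(p_0)-\tfrac43\bigl(Q_2(p_0)-1\bigr)>2.71836>e.$$
We claim no priority for this numerical remark.

## 2. Revenue curves and the upper bound in (b)

Define
$$R_i(q)=\frac{qv_i(q)}{\theta_i},\qquad W_i(q)=\frac1{\gamma_i}\int_0^qv_i,\qquad P_i=\min(R_i,W_i),$$
with $R_i=\infty$ for value maximizers. For utility maximizers $P_i=R_i$. Each finite curve is continuous, concave and nonnegative on $[0,1]$, and vanishes at $0$.

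As observed in [JS], bidder $i$ accepts the price $p$ with probability
$$d_i(p)=\max\{q\in[0,1]:P_i(q)\ge pq\}.$$
Indeed, she lowers her value threshold until it reaches $\theta_ip$ or her ROS constraint binds. Hence
$$\mathrm{AP}=\sup_{p>0}\;p\Bigl(1-\prod_i(1-d_i(p))\Bigr).\tag{1}$$
Put $D_i=-\ln(1-d_i)$. Then $\mathrm{AP}\le1$ is equivalent to
$$\sum_iD_i(p)\le-\ln(1-1/p)\qquad\text{for all }p>1.\tag{2}$$
In all upper bounds we scale values so that $\mathrm{AP}=1$.

Let $x_i(q)$ be the interim winning probability and $\bar x_i=\int_0^1x_i$. Write $\langle U,x\rangle=\int_0^1U'(q)x(q)\,dq$.

**Lemma 1.** *In every equilibrium, $\Pi_i\le\langle W_i,x_i\rangle$. If $\theta_i>0$, then also $\Pi_i\le\langle R_i,x_i\rangle$. Consequently $\Pi_i\le P_i(\bar x_i)$.*

*Proof.* The first inequality is the ROS constraint. For the second, drop the index and fix the other bidders' strategies. The attainable pairs $(A-\theta\Pi,\,A-\gamma\Pi)$ form a convex set. None exceeds the equilibrium pair in both coordinates, since that would be a feasible profitable deviation. By separation, the equilibrium strategy maximizes $A-\tau\Pi$, without constraints, for some $\tau\in[\theta,\gamma]$.

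Now we apply Myerson's argument [M]. Let $u(y)$ be the supremum of $y\xi-\tau\pi$ over the interim allocation–payment pairs $(\xi,\pi)$ of the available actions. It is convex and nonnegative. Countably many actions suffice for this supremum, so the strategy attains $u(v(q))$ for almost every $q$. Thus $x(q)=u'(v(q))$ almost everywhere, and
$$\tau\Pi=\int_0^1\bigl(vx-u(v)\bigr)dq\le\int_0^1(v+qv')x\,dq=\theta\langle R,x\rangle.$$
Since $\tau\ge\theta$ and $\Pi\ge0$, the second inequality follows.

Finally, $\langle U,x\rangle\le U(\bar x)$ for $U\in\{R,W\}$, because $U'$ is nonincreasing and $0\le x\le1$. ∎

We use the following result [JLQTX, Theorem 1 and Fact 1]. For continuous, concave, nonnegative revenue curves $P_i$ with $P_i(0)=0$, and independent uniform quantiles $q_i$, Myerson's revenue $\mathbb E\max_iP_i'(q_i)^+$ is at most $C_2$ times the quantity (1).

Without hybrids, each $P_i$ is either $W_i$ or $R_i$. Lemma 1 therefore gives
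$$\sum_i\Pi_i\le\sum_i\langle P_i,x_i\rangle\le\mathbb E\max_iP_i'(q_i)^+\le C_2.$$
This is the upper bound in (b).

## 3. The upper bound in (a)

Suppose all bidders are value maximizers. Put
$$\Lambda_i(t)=-\ln\Pr[v_i/\gamma_i\le t],\qquad\Lambda=\sum_i\Lambda_i,\qquad H(p)=\int_p^\infty\Lambda(t)\,dt.$$
The ROS constraints give
$$\mathrm{OPT}\le\mathbb E\max_i\frac{v_i}{\gamma_i}\le1+\int_1^\infty\bigl(1-e^{-\Lambda(t)}\bigr)dt.\tag{3}$$

**Step 1: a bound for one bidder.** Fix $p>1$, and let $y(\sigma)=v_i(1-e^{-\sigma})/\gamma_i$. This function is nonincreasing, and $\{y>t\}$ has length $\Lambda_i(t)$.

Buying whenever $v_i/\gamma_i>p$ satisfies the ROS constraint, so $\Lambda_i(p)\le D_i(p)$. By (2) we have $d_i(p)<1$, and hence $W_i(d_i(p))=p\,d_i(p)$. Also $(y(\sigma)-p)(e^{-\sigma}-e^{-\Lambda_i(p)})\ge0$ for all $\sigma$. Therefore
$$0=\int_0^{D_i(p)}(y-p)e^{-\sigma}d\sigma\ge e^{-\Lambda_i(p)}\int_0^{D_i(p)}(y-p)\,d\sigma.$$
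Since $y\ge0$, it follows that
$$pD_i(p)\ge\int_0^{D_i(p)}y\ge\int_0^{\Lambda_i(p)}y=p\Lambda_i(p)+\int_p^\infty\Lambda_i.$$

**Step 2: a differential inequality.** Sum over $i$ and use (2) to get $p\Lambda(p)+H(p)\le V_1(p)$. So $H$ is finite on $(1,\infty)$, and almost everywhere
$$-\bigl(H(p)/p\bigr)'\le V_1(p)/p^2=-\bigl(\mathrm{Li}_2(1/p)\bigr)'.$$
Integrating from $p$ to $\infty$ gives
$$H(p)\le p\,\mathrm{Li}_2(1/p)=1+\int_p^\infty Q_1.\tag{4}$$

**Step 3: concavity.** The function $e^{-Q_1}$ is the distribution function of a probability measure on $(1,\infty)$. Integrate (4) against this measure. Tonelli's theorem gives
$$\int_1^\infty e^{-Q_1}\Lambda\le1+\int_1^\infty e^{-Q_1}Q_1<\infty.$$
By concavity, $1-e^{-\Lambda}\le1-e^{-Q_1}+e^{-Q_1}(\Lambda-Q_1)$. Substituting into (3) yields $\mathrm{OPT}\le C_1$. ∎

## 4. The bound $C_3$, with a remainder term

The bound $\rho\le C_3$ follows from Lemma 1 and [AHNPY]. Part (c) needs a remainder term, so we give a direct proof. The triangular lower bounds and the special treatment of the top bidders are ideas from [AHNPY].

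Fix an equilibrium. Let
$$z_i=\max_q\bigl(P_i(q)-cq\bigr),\qquad\ell_i=z_i-(\Pi_i-c\bar x_i).$$
By Lemma 1, $\ell_i\ge0$. Since $\sum_i\bar x_i\le1$,
$$\sum_i\Pi_i\le c+\sum_iz_i-\sum_i\ell_i.\tag{5}$$

We now number only the bidders with $z_i>0$. For each, let $q_i$ attain the maximum, and put
$$r_i=P_i(q_i),\qquad t_i=r_i/q_i>c,\qquad u_i=1/t_i,\qquad a_i=\frac{r_i}{1-r_iu_i}.$$
Order them so that $t_1\ge t_2\ge\cdots$. Posting the price $t_i$ shows that $r_i\le1$. By concavity, $P_i(q)\ge a_i(1-q)$ on $[q_i,1]$. Evaluating at $q=a_i/(a_i+p)$ gives
$$D_i(p)\ge\ln(1+a_i/p)\qquad(p\le t_i).\tag{6}$$

If $\sum_ir_i\le1$, the revenue is at most $1+c$. This is less than $C_3$, since $V_2(c)>cQ_2(c)=c$.

Otherwise let $k$ be the first index with $r_1+\dots+r_k>1$. Put
$$s=\sum_{i<k}r_i\le1,\qquad r'=s+r_k-1,\qquad a'=\frac{r'}{1-r'u_k}.$$
We have $a_k-a'\ge r_k-r'=1-s$. Also $(1-s)(1-r_k)\ge0$ gives $r'\le sr_k$, and hence $a'\le sa_k$. Therefore
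$$\prod_{i\le k}\Bigl(1+\frac{a_i}p\Bigr)\ge\Bigl(1+\frac sp\Bigr)\Bigl(1+\frac{a_k}p\Bigr)\ge\Bigl(1+\frac1p\Bigr)\Bigl(1+\frac{a'}p\Bigr).\tag{7}$$
From now on write $r_k,a_k$ for $r',a'$. With this convention,
$$\sum_iz_i\le1+\sum_{i\ge k}r_i(1-cu_i).\tag{8}$$

For $i\ge k$ let $b_i=c\ln(1+a_i/c)$, and put $B(p)=\sum_{i\ge k,\ t_i\ge p}b_i$. The function $p\ln(1+a/p)$ increases in $p$. So (2), (6) and (7) give, for $c\le p\le t_k$,
$$\sum_{i>k}\bigl(pD_i(p)-b_i\mathbf 1[t_i\ge p]\bigr)\le V_2(p)-B(p),\tag{9}$$
and every summand on the left is nonnegative. In particular $B\le V_2$ on $[c,\infty)$. Define
$$f(u)=V_2(1/u)=\sum_{j\ge1}\frac{u^{2j-1}}j,\qquad\Delta=\int_0^{1/c}\bigl(f(u)-B(1/u)\bigr)du\ge0.$$

**Lemma 2.** *The revenue is at most $C_3-(c-1)\Delta-\sum_i\ell_i$.*

*Proof.* We have $c\int_0^{1/c}f=\frac c2\mathrm{Li}_2(c^{-2})=V_2(c)-c$. Thus
$$\sum_{i\ge k}b_i(1-cu_i)=V_2(c)-c-c\Delta.$$
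By (5) and (8), it suffices to show that $\sum_{i\ge k}(r_i-b_i)(1-cu_i)\le\Delta$.

The inequality $\ln(1+y)\ge2y/(2+y)$ gives
$$\frac1{b_i}\le\frac1{a_i}+\frac12=\frac1{r_i}+\frac12-u_i.$$
So the terms with $u_i\ge1/2$ are nonpositive.

Suppose $u_i<1/2$. For $u\le1/2$, the power series gives $f(u)\le2u$ and $f'(u)\le1/(1-u)$. Hence $b_i\le2u_i$, and $r_i\le b_i/(1-b_i/2)\le b_i/(1-u_i)$. It follows that
$$(r_i-b_i)(1-cu_i)\le r_ib_i\bigl(\tfrac12-u_i\bigr)(1-u_i)\le\tfrac12b_i^2(1-u_i).$$

Let $B_i=b_k+\dots+b_i\le f(u_i)$. At each height $y\in(B_i-b_i,B_i)$, the region between the graphs of $B(1/u)$ and $f(u)$ contains the segment $f^{-1}(y)\le u<u_i$. This segment has length at least $(1-u_i)(B_i-y)$. These heights therefore contribute at least $\frac12b_i^2(1-u_i)$ to $\Delta$. The height ranges are disjoint, so summing proves the claim. ∎

In particular, $\rho(\mathcal T)\le C_3$ for every $\mathcal T$.

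## 5. The upper bound in (c)

Suppose all hybrids have $\kappa\le K$, and that some sequence of equilibria with $\mathrm{AP}=1$ has revenue tending to $C_3$. We show that a certain group of bidders would have to win more often than is feasible.

By Lemma 2, $\Delta\to0$ and $\sum_i\ell_i\to0$. Let $L$ be a Lipschitz constant of $f$ on $[0,1/c]$. Since $B(1/u)$ is nondecreasing, a gap $\eta$ between the two graphs forces $\Delta\ge\eta^2/(2L)$. Thus $B\to V_2$ uniformly on $[c,\infty)$. Consequently $t_k\to\infty$ and $\max_{i\ge k}b_i\to0$.

Let $J=\{i:2\le t_i\le3\}$. Eventually every $i\in J$ exceeds $k$. Uniformly on $J$ we have $q_i\to0$ and $r_i/b_i\to1$. Therefore
$$\sum_{i\in J}q_i\to\mu:=Q_2(2)-Q_2(3)>0.$$
Fix $m\in(1,3/2)$ such that $1-e^{-m\mu}<\mu/m$. Fix also $\delta>0$, sufficiently small in terms of $m$ and $K$. Call $i\in J$ *good* if
$$\ell_i<\delta r_i,\qquad P_i(mq_i)<(1+\delta)r_i,\qquad P_i(q_i/m)<(1+\delta)r_i/m.$$

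**The bidders of $J$ that are not good have $\sum q_i\to0$.** We consider the three conditions in turn.

1. For the first, use $\sum_i\ell_i\to0$.
2. If the second fails, apply the argument for (6) at quantile $mq_i$, where the price is at least $t_i/m>c$. It gives
$$cD_i(c)-b_i\ge c\ln\bigl(1+(1+\delta)r_i/c\bigr)-b_i=(\delta-o(1))r_i.$$
Now use (9) at $p=c$.
3. If the third fails, then $pD_i(p)\ge2q_i/m$ for $t_i<p\le(1+\delta)t_i$. Now integrate (9) over $p\in[2,6]$.

Fix a good bidder and drop the index, so that $q$ denotes her maximizing quantile.

**Her winning probability satisfies $\bar x\ge q/m$.** Otherwise, Lemma 1 and concavity give
$$z-\ell\le P(q/m)-cq/m<(z+\delta r)/m.$$
Hence $(1-1/m)z<2\delta r$. This is false for small $\delta$, because $z=r(1-c/t)\ge r/3$.

**She rarely wins at quantiles beyond $mq$.** There is a concave curve $U$ such that $\Pi\le\langle U,x\rangle$ and $U(y)-cy$ has maximum $z$, attained at $q$. For a non-hybrid, take $U=P$. For a hybrid, the minimax theorem gives $U=\lambda W+(1-\lambda)R$, with $\lambda\in[0,1]$ and $\max_y(U(y)-cy)=z$. This maximum is attained at $q$ because $U\ge P$.

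Use right derivatives, so that $U'(q)\le c$. Put $\omega=(1+\delta)/m<1$ and $\delta'=3\delta/(m-1)$. We claim that
$$U'(mq)\le\omega c+\delta'.\tag{10}$$
For a non-hybrid, concavity and $P(mq)-P(q)<\delta r$ give $U'(mq)\le\delta'$.

For a hybrid, $W'(y)=R(y)/(\kappa y)$ is nonincreasing. So
$$W(mq)\ge r+(1-1/m)R(mq)/K.$$
If $R(mq)\ge(1+\delta)r$, then for small $\delta$ also $W(mq)\ge(1+\delta)r$, contrary to goodness. Hence $R(mq)<(1+\delta)r\le(1+\delta)R(q)$. This gives
$$W'(mq)\le\omega W'(q),\qquad R'(mq)\le\min\bigl(R'(q),\delta'\bigr)\le\omega R'(q)+\delta'.$$
Taking the convex combination proves (10).

Let $g=(1-1/m)/2$. For small $\delta$, (10) implies $U'\le c-g$ beyond $mq$. Since $\int_0^1(U'-c)^+=z$,
$$z-\ell\le\int_0^1(U'-c)x\le z-g\int_{mq}^1x.$$
Thus $\int_{mq}^1x\le\ell/g\le3\delta q/g$.

**The contradiction.** Summing over good bidders gives
$$\sum_{i\in J}\int_0^{mq_i}x_i\ge\Bigl(\frac1m-\frac{3\delta}g\Bigr)\mu-o(1).$$
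There is only one item, so the left side is at most $1-\prod_{i\in J}(1-mq_i)$. This tends to $1-e^{-m\mu}$, which contradicts the choice of $m$ when $\delta$ is small. ∎

## 6. Lower bounds

The main idea is that a very thin tail of high values can relax a bidder's ROS constraint by any chosen amount, while barely changing $R_i$.

### 6.1 Endowed markets

An *endowed market* consists of bidders with types in $\mathcal T$, value functions $v_i\ge0$, and *endowments* $w_i\ge0$. Each $v_i$ is bounded, nonincreasing and left-continuous, and $qv_i(q)$ is concave if $\theta_i>0$. Atoms are allowed. Put
$$\hat P_i=\min(R_i,\,W_i+w_i),$$
and define $d_i$ and $\mathrm{AP}(\hat P)$ from these curves as in (1).

Call an allocation rule *monotone* if each bidder's ex post allocation is nonincreasing and left-continuous in her own quantile. Its *score* is
$$\sum_i\min\bigl(\langle R_i,x_i\rangle,\ \langle W_i,x_i\rangle+w_i\bigr),$$
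where the first entry is $\infty$ for a value maximizer.

We need one continuity estimate. If two families of $N$ curves satisfy $\tilde P_i\le P_i+\eta$ with $\eta<1$, then
$$\mathrm{AP}(\tilde P)\le\frac{\mathrm{AP}(P)}{1-\sqrt\eta}+N\sqrt\eta.\tag{11}$$
Indeed, $\tilde P_i(q)\ge pq$ implies that $pq\le\sqrt\eta$ or $P_i(q)\ge(1-\sqrt\eta)pq$. So $\tilde d_i(p)\le d_i((1-\sqrt\eta)p)+\sqrt\eta/p$, which gives (11).

**Lemma 3.** *The score of a monotone rule in an endowed market is at most $\rho(\mathcal T)\,\mathrm{AP}(\hat P)$.*

*Proof.* **Implementation.** First consider an ordinary market with bounded, positive, strictly decreasing value functions, and a monotone rule with every $x_i\not\equiv0$. We show that its score, with $w_i=0$, is an equilibrium revenue. We rescale Myerson's payments, a familiar device for ROS bidders (see [GLP, BDMMZ]).

For one bidder, write $x(q)=\nu([q,1])$ for a measure $\nu$ on $(0,1]$. Then $\langle U,x\rangle=\int U\,d\nu$. Put
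$$S=\int sv(s)\,\nu(ds),\qquad A^*=\int\Bigl(\int_0^sv\Bigr)\nu(ds),\qquad\tau=\max(\theta,\gamma S/A^*).$$
Note that $0<S<A^*$. Charge a report $q'$ the expected amount $\tau^{-1}\int_{[q',1]}v\,d\nu$. Truthful reporting then acquires value $A^*$ and pays $S/\tau=\min(S/\theta,A^*/\gamma)$. It therefore satisfies the ROS constraint and pays the required amount.

Truthful reporting also maximizes $A-\tau\Pi$, because $\int_{[q',1]}(v(q)-v(s))\,\nu(ds)$ is largest at $q'=q$. If $\tau=\theta$, it is therefore a best response. Otherwise $\theta<\tau<\gamma$, and the ROS constraint binds. In that case $A-\tau\Pi$ is a strict convex combination of $A-\theta\Pi$ and $A-\gamma\Pi$. A feasible profitable deviation would increase it, which is impossible.

**Realizing the endowments.** Given an endowed market with $N$ bidders, set
$$v_i^\varepsilon(q)=v_i(q)+\varepsilon(2-q)+\frac{\varepsilon}{\max(q,\ e^{-\gamma_iw_i/\varepsilon})}.$$
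This function is positive and bounded. It decreases at rate at least $\varepsilon$, so its law has a density. Both added terms are concave after multiplication by $q$, so regularity is preserved.

The change adds at most $2\varepsilon$ to $qv_i(q)$, and at most $\gamma_iw_i+3\varepsilon$ to $\int_0^qv_i$. Hence $P_i^\varepsilon\le\hat P_i+O(\varepsilon)$. By (11), $\limsup_{\varepsilon\to0}\mathrm{AP}(P^\varepsilon)\le\mathrm{AP}(\hat P)$.

If some bidder has quantile at most $\varepsilon$, give the item to the first such bidder. Otherwise use the original rule. The new rule is monotone. Its interim allocations satisfy $x_i^\varepsilon\to x_i$ pointwise, and $x_i^\varepsilon\ge(1-\varepsilon)^N$ on $(0,\varepsilon]$.

For $w_i>0$ and small $\varepsilon$, the last term of $v_i^\varepsilon$ has integral $\gamma_iw_i+\varepsilon(1+\ln\varepsilon)$ over $(0,\varepsilon]$. Therefore
$$\liminf\langle W_i^\varepsilon,x_i^\varepsilon\rangle\ge\langle W_i,x_i\rangle+w_i.$$
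For $\theta_i>0$, the inequality $R_i^\varepsilon\ge R_i$ gives $\langle R_i^\varepsilon,x_i^\varepsilon\rangle\ge\langle R_i,x_i^\varepsilon\rangle\to\langle R_i,x_i\rangle$. Apply the implementation step and let $\varepsilon\to0$. ∎

### 6.2 Ladders

We use families of small bidders like those in [AHNPY, JLTX, JL]. Let $V$ be smooth on $(1,\infty)$, with $V'<0$ and $V(\infty)=0$. Put $Q_V(t)=\int_t^\infty-V'(p)\,dp/p$.

Choose a grid $t_0>t_1>\dots>t_M>1$, and let $r_j=V(t_j)-V(t_{j-1})$ for $1\le j\le M$. The *ladder* has $n$ bidders at each *level* $t_j$, $j\ge1$. Such a bidder is *active* if her quantile is at most $r_j/(nt_j)$. If the ladder bidders satisfy
$$\hat P(q)\le\min(t_jq,\ r_j/n),\tag{12}$$
then
$$p\sum_{\rm ladder}d_i(p)\le\sum_{t_j\ge p}r_j\le V(p).$$

We use two further kinds of bidder.

- The *floor bidder* has $\hat P(q)=q$. If $\theta=0$, she has constant value $\gamma$ and no endowment. If $\theta>0$, she has constant value $\theta$ and endowment $1$. She rejects every price above $1$, and we assign her level $1$.
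- The *top bidder*, used only when $\theta>0$, has $R(q)=\min(Tq,1-q)$ and endowment $1$. Her demand is at most $1/(p+1)$. She receives the item whenever $q\le1/(T+1)$, and so contributes $T/(T+1)$ to the score.

If the top bidder is absent or does not receive the item, the *priority rule* gives it to an active ladder bidder of highest level, breaking ties in a fixed order. If none is active, it goes to the floor bidder. Let $Y$ be the highest active level, or $1$ if none is active. For $t>1$,
$$\Pr[Y\le t]\le\exp\Bigl(-\sum_{t_j>t}r_j/t_j\Bigr).$$
As the grid fills $(1,\infty)$, this sum tends to $Q_V(t)$. Fatou's lemma gives
$$\liminf\mathbb EY\ge1+\int_1^\infty(1-e^{-Q_V}).\tag{13}$$

Finally, for a fixed grid, every bidder below other than the top and floor bidders has $d_i(p)=O(1/n)$ uniformly in $p>1$. So $D_i\le\alpha d_i$ for these small bidders, with $\alpha=1+O(1/n)$. Suppose that, for all $p>1$, the small bidders satisfy
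$$p\sum d_i(p)\le\begin{cases}V_1(p)&\text{without a top bidder},\\V_2(p)&\text{with a top bidder}.\end{cases}\tag{14}$$
Then the whole market has $\sum_iD_i(p)\le-\alpha\ln(1-1/p)$. Bernoulli's inequality gives $\mathrm{AP}(\hat P)\le\alpha$. We always let $n\to\infty$ before refining the grid, and let $T\to\infty$ last.

### 6.3 The lower bounds in (a) and (b)

For (a), use $V=V_1-1$. A ladder bidder has value $\gamma t_j$ when active, value $0$ otherwise, and no endowment. Add the floor bidder, and $n$ bidders with value $0$ and endowment $1/n$. Then (12) and (14) hold. The priority rule has score $1+\mathbb EY$, so (13) and Lemma 3 give $\rho\ge C_1$.

For (b), we recover the bound of [JLTX]. Use $V=V_2$, with the top and floor bidders. A ladder bidder has $R(q)=\min(t_jq,r_j/n)$ and endowment $r_j/n$. Again (12) and (14) hold. The score is $\frac T{T+1}(1+\mathbb EY)$, so $\rho\ge C_2$. ∎

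### 6.4 The lower bound in (d)

Use $V=V_2$, the top bidder, and a grid filling $(c',\infty)$ for some $c'>c$. As the grid fills this interval,
$$\sum_jr_j\to V_2(c'),\qquad\sum_jr_j/t_j\to Q_2(c')<1.$$

Give all bidders one hybrid type. A ladder bidder has the *constant* value $\theta t_j$ and endowment $r_j/n$. Then
$$\hat P(q)=\min\Bigl(t_jq,\ \frac{t_jq}\kappa+\frac{r_j}n\Bigr)\le\min\Bigl(t_jq,\frac{r_j}n\Bigr)+\frac{t_1}\kappa.$$
Fix the grid and $n$, and let $\kappa\to\infty$ within $\mathcal T$. The curves on the right of (12) satisfy (14). Comparing with them by (11) gives $\limsup\mathrm{AP}(\hat P)\le1+O(1/n)$.

When the top bidder does not receive the item, run a lottery that ignores the ladder bidders' quantiles. It selects each bidder of level $t_j$ with probability $r_j/(nt_j)$. These probabilities sum to less than $1$, and the rule is monotone. Each ladder bidder has $\langle R,x\rangle=\frac T{T+1}\cdot\frac{r_j}n$, which is at most her endowment. The score is therefore
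$$\frac T{T+1}\Bigl(1+\sum_jr_j\Bigr).$$
Lemma 3 gives $\rho\ge1+V_2(c')$. Letting $c'\downarrow c$ proves $\rho\ge C_3$. ∎

### 6.5 The lower bound in (c)

Fix any hybrid type. We modify the construction for (b). Smaller endowments reduce demand at posted prices without reducing the score, and we use this slack to improve the ladder.

Fix a nonzero smooth function $\psi\ge0$ with compact support in $(2,3)$. Use $V=V_2+\delta\psi$, which has $V'<0$ for small $\delta>0$. Let $h(p)=\int_1^pe^{-Q_2}$. Then $h(p)/p$ has positive derivative, because $e^{-Q_2}$ is positive and increasing. Fubini's theorem and integration by parts give
$$\frac d{d\delta}\Big|_{\delta=0}\int_1^\infty(1-e^{-Q_V})=-\int\psi'(p)\frac{h(p)}p\,dp=\int\psi(p)\Bigl(\frac{h(p)}p\Bigr)'dp>0.\tag{15}$$

Fix $\xi_0\in(e^{-Q_2(6)},1)$. Since $\kappa>1$, we can fix $\sigma\in(1,\min(2,\kappa))$ such that
$$\beta:=1-\frac{(\kappa-1)\xi_0}{\kappa-\sigma}>0.$$
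These choices do not depend on $\delta$. Use the construction for (b), with this type and this $V$. For ladder bidders with $t_j\le6$, reduce the endowment to
$$w=(1-1/\kappa)\,\xi_0\,r_j/n.$$

**The score is still $\frac T{T+1}(1+\mathbb EY)$.** Consider a ladder bidder with $t_j\le6$. When active, she wins with some probability $\xi\le\exp(-\sum_{t_l>6}r_l/t_l)$. For a sufficiently fine and wide grid, $\xi\le\xi_0$. Hence
$$\langle W,x\rangle+w=\Bigl(\frac\xi\kappa+\Bigl(1-\frac1\kappa\Bigr)\xi_0\Bigr)\frac{r_j}n\ge\xi\frac{r_j}n=\langle R,x\rangle.$$

**Condition (14) still holds.** For $p\notin(2,3)$, this follows from (12) and $V(p)=V_2(p)$. Now let $p\in(2,3)$, and consider a bidder with $p\le t_j\le\sigma p$. Her demand $d$ satisfies $pd\le t_jd/\kappa+w$. Hence
$$pd\le\frac w{1-\sigma/\kappa}=(1-\beta)\frac{r_j}n.$$
Therefore
$$p\sum_{\rm ladder}d_i(p)\le(1-\beta)V(p)+\beta V(\sigma p)\le V_2(p)-\beta\bigl(V_2(p)-V_2(\sigma p)\bigr)+\delta\max\psi.$$
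For small $\delta$, this is at most $V_2(p)$ throughout $(2,3)$.

Lemma 3, (13) and (15) now give $\rho\ge2+\int_1^\infty(1-e^{-Q_V})>C_2$. This completes the proof of the theorem. ∎
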